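\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Size of the Smallest Contagious Set in a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $r$-neighbor bootstrap percolation a vertex turns active once $r$ of its neighbors are active. Let $m(G,r)$ be the least number of initially active vertices that activate all of $G$. For fixed $r\ge2$ we determine the asymptotic value of $m(G,r)$ in $G(n,d/n)$ for all $d$ above a large constant. If $d=O((n/\ln^2n)^{\frac{r-1}{r}})$, then with high probability
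$$m(G,r)=\frac{c_r\,n}{d^{\frac r{r-1}}\,\big(\ln d+(r-1)\ln\ln d+O(1)\big)},\qquad c_r=\frac{(r-1)^3}{r^2}\big((r-1)!\big)^{\frac1{r-1}}.$$
For larger $d$ we show that $m(G,r)$ takes one of two explicit consecutive values, and we find the sharp threshold for $m(G,r)\le k$ for every fixed $k\ge r$. We also show that the greedy algorithm is asymptotically optimal in nearly the whole range where $d$ and $m(G,r)$ tend to infinity.
\end{abstract}

\section{Introduction}

Fix an integer $r\ge2$ and a graph $G=(V,E)$. Begin with a set $S$ of active vertices, the \emph{seeds}, and keep activating any vertex that has at least $r$ active neighbors. This process is \emph{$r$-neighbor bootstrap percolation} \cite{CLR}. We write $\langle S\rangle$ for the final active set, and call $S$ \emph{closed} if $\langle S\rangle=S$.

\begin{definition}
A set $S\subseteq V$ is \emph{contagious} if $\langle S\rangle=V$. The size of a smallest contagious set is denoted by $m(G,r)$.
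\end{definition}

Let $G\sim G(n,p)$ and $d=np$. Feige, Krivelevich and Reichman \cite{FKR} proved that with high probability (w.h.p.)
\begin{equation}\label{eq:FKR}
m(G,r)=\Theta\left(\frac{n}{d^{\frac r{r-1}}\ln d}\right)\qquad\text{if}\qquad 1\ll d\ll\left(\frac{n\ln\ln n}{\ln^2n}\right)^{\frac{r-1}r},
\end{equation}
and asked what happens for larger $d$. We find the leading constant and the second-order term, and we remove the upper restriction on $d$.

\subsection{Our results}

Put
$$c_r:=\frac{(r-1)^3}{r^2}\big((r-1)!\big)^{\frac1{r-1}},\qquad
\mu:=\frac{c_r\,n}{d^{\frac r{r-1}}\,\big(\ln d+(r-1)\ln\ln d\big)}.$$

\begin{theorem}\label{thm:main}
For every $r\ge2$ there are constants $C$ and $d_0$ with the following property. Let $G\sim G(n,p)$ with $d=np\ge d_0$, and let
$\xi:=C\big(\frac{\mu}{\ln d}+\sqrt{\frac{\mu}{\ln d}}\,\big)$. Then w.h.p.
$$\max\{r,\lceil\mu-\xi\rceil\}\ \le\ m(G,r)\ \le\ \max\{r,\lceil\mu+\xi\rceil\}.$$
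\end{theorem}

The degree $d$ need not tend to infinity. If $d=O((n/\ln^2n)^{\frac{r-1}r})$ then $\xi=O(\mu/\ln d)$, which gives the formula in the abstract. For example,
$$m(G,2)=\frac{n}{4d^2\,(\ln d+\ln\ln d+O(1))}\qquad\text{w.h.p.\ for }d_0\le d\le\frac{\sqrt n}{\ln n}.$$
If $d\gg(n/\ln^2n)^{\frac{r-1}r}$ then $\xi=o(1)$, so $m(G,r)$ is concentrated on at most two consecutive values. This covers all the degrees that are too large for (\ref{eq:FKR}). In particular we obtain the following sharp thresholds.

\begin{theorem}\label{thm:threshold}
Fix $k\ge r\ge2$ and let
$$p_k:=\left(\frac{(r-1)!}{n}\right)^{\frac1r}\left(\frac{(r-1)^2}{rk\ln n}\right)^{\frac{r-1}r}.$$
There is $C'=C'(k,r)$ such that w.h.p.\ $m(G,r)>k$ if $p\le(1-C'/\sqrt{\ln n})p_k$, and w.h.p.\ $m(G,r)\le k$ if $p\ge(1+C'/\sqrt{\ln n})p_k$.
\end{theorem}

Our proof of Theorem~\ref{thm:main} is not constructive, but its leading term can be reached in polynomial time. The \emph{greedy algorithm} starts from $S=\emptyset$ and, until $S$ is contagious, adds to $S$ a vertex $z$ maximizing $|\langle S\cup\{z\}\rangle|$.

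\begin{theorem}\label{thm:greedy}
Suppose that $d\to\infty$ and $\mu\gg\ln\ln d$, as is the case throughout the range of (\ref{eq:FKR}). Then w.h.p.\ the greedy algorithm returns a contagious set of size $(1+o(1))\,m(G,r)$.
\end{theorem}

\subsection{Related work}

Janson, {\L}uczak, Turova and Vallier \cite{JLTV} analyzed the process on $G(n,p)$ when the seeds are chosen independently of the graph. The number of seeds needed is then of order $n/d^{r/(r-1)}$. By (\ref{eq:FKR}), looking at the graph saves a logarithmic factor. For $r=2$ the bounds in \cite{FKR} are $\frac{n}{6d^2\log_2d}\le m(G,2)\le\frac{13n}{d^2\log_2d}$. That paper also finds the order of the threshold for $m(G,r)=r$.

The closest later work is by Angel and Kolesnik. In \cite{AK18} they proved that this threshold is $(1+o(1))p_r$, which is the case $k=r$ of Theorem~\ref{thm:threshold} without the error term. In \cite{AK21} they computed the large deviation rate for a small fixed set to activate many vertices. From it they deduced that $m(G,r)\ge(1-o(1))\mu$ w.h.p.\ for $1\ll d\ll n^{1-1/r}$. They left open whether contagious sets of this size exist for $p$ below $p_r$, and how to find them. To our knowledge the upper bound of \cite{FKR} had not been improved, so for $r=2$ a gap of a factor of about $36$ remained. Theorems~\ref{thm:main} and~\ref{thm:greedy} answer both questions. Our lower bound is a quantitative form of the union bound in \cite{AK21}; the main new contribution is the upper bound.

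For expanders and random regular graphs, bounds on $m(G,r)$ appear in \cite{CFKR}. Guggiola and Semerjian \cite{GS} give cavity-method predictions for random regular graphs, along with experiments on a greedy algorithm. On worst-case graphs $m(G,r)$ is hard to approximate \cite{Chen}.

\subsection{Overview of proof techniques}

Take $r=2$ for this discussion, and let $\theta=n/d^2$. Process the active vertices one at a time. The $t$-th of them activates about $t/\theta$ new vertices on average, so the process is subcritical until time $\theta$. As shown in \cite{AK21}, the cheapest way for a small set to get there is to stay barely alive, and this has probability about $e^{-\theta/2}$. Balancing this against the number of choices of seeds gives the lower bound.

For the upper bound we apply the second moment method to subgraphs that record a barely alive process generation by generation. Angel and Kolesnik \cite{AK18} used a second moment argument of this type for $r$ seeds. Our subgraphs may have linearly many vertices, and the difficulty lies in pairs of them with a large, dense intersection. To control these pairs we start the process with a \emph{kernel}, a specially built graph whose size is a constant multiple of the number $a$ of seeds. We show that a dense intersection contains a constant fraction of the kernel, and that no such part of the kernel can be activated with fewer seeds than the whole kernel. It follows that a given subgraph has, in expectation, only $e^{O(a)}$ partners that meet it densely. This loss affects only the $O(1)$ term in the denominator. When $\theta$ is large we finish by combining the second moment with a concentration inequality, an idea due to Frieze \cite{Frieze}.

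The analysis of the greedy algorithm starts from an observation in \cite{FKR}: among the vertices with $r-1$ active neighbors, one activation spreads through a whole connected set. We place each seed outside these sets, adjacent to $r$ large ones. This is possible for all active sets simultaneously, so the history of the algorithm can be ignored.

\subsection{Preliminaries and notation}

We write $[t]=\{1,\dots,t\}$ and $(n)_t=n(n-1)\cdots(n-t+1)$. Define
$$\theta:=\left(\frac{(r-1)!}{np^r}\right)^{\frac1{r-1}},\qquad D:=\frac1{p\theta},\qquad L:=\ln\frac n\theta,\qquad
\lambda(t):=\left(\frac t\theta\right)^{r-1}=\frac{np^rt^{r-1}}{(r-1)!}.$$
Then $d=(r-1)!\,D^{r-1}$ and $n/\theta=(r-1)!\,D^r$, so $L=r\ln D+O(1)=\frac r{r-1}\ln d+O(1)$. Let $I(x):=x-1-\ln x$ and $\kappa:=(r-1)^2/r$. Direct calculation gives
$$\int_0^\theta I(\lambda(t))\,dt=\kappa\theta,\qquad \mu=\frac{\kappa\theta}{L+r\ln L+O(1)},\qquad\frac{\theta}{4L}\le\mu\le\frac{r\theta}L.$$
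The logarithm of the expected number of contagious sets of size $a$ will be approximately
$$\Psi(a):=a\ln\frac na-\int_a^\theta I(\lambda(t))\,dt.$$
Since $\int_0^aI(\lambda(t))\,dt=(r-1)a\ln(\theta/a)+O(a)$, for $a=\Theta(\mu)$ we have
\begin{equation}\label{eq:Psi}
\Psi(a)=a\Big(L+r\ln\frac\theta a\Big)-\kappa\theta+O(a)=(a-\mu)(L+r\ln L)+O(\mu).
\end{equation}
Note also that $\xi L=\Theta(C(\mu+\sqrt\theta))$.

In Section~\ref{sec:main} implicit constants depend only on $r$; in particular they do not depend on $C$. The constant $d_0$ is chosen last, so $L$ may be taken larger than any other constant, and $D$ larger than any fixed power of $L$.

We use the following \emph{exploration process} \cite{ST}, \cite[Section 2]{JLTV}. Fix a set $S$ of seeds. In step $t=1,2,\dots$ take an active vertex that has not been used yet, and expose its edges to the inactive vertices. For $z\notin S$ let $Y_z$ be the step in which $z$ receives its $r$-th edge, continuing with fictitious coin tosses after the process stops. The $Y_z$ are independent, and
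\begin{equation}\label{eq:Y}
\Pr[Y_z=t]=\binom{t-1}{r-1}p^r(1-p)^{t-r}\le\frac{\lambda(t)}n.
\end{equation}
Moreover, $|\langle S\rangle|$ is the first $t$ for which $|S|+|\{z:Y_z\le t\}|\le t$.

We also use Chernoff's and Harris's inequalities, and the bound $\Ex\,2^{-X}\le e^{-\Ex X/2}$ for hypergeometric $X$, which follows from \cite[Theorem 4]{Hoeffding}. Finally, we need a form of Talagrand's inequality (apply \cite[Theorem 2.29]{JLR} to $-f$).

\begin{lemma}\label{lem:Tal}
Let $f$ be a function of graphs on $[n]$ that changes by at most $1$ when an edge is added or deleted. Suppose that every graph with $f\le a$ has a set of at most $N$ edges such that all graphs containing these edges have $f\le a$. Then for $G\sim G(n,p)$ and $s>0$,
$$\Pr[f(G)\le a]\cdot\Pr[f(G)\ge a+s]\le e^{-s^2/(4N)}.$$
\end{lemma}

\subsection{Organization}

Section~\ref{sec:main} proves Theorem~\ref{thm:main}, upper bound first, for all $r$ at once. Theorem~\ref{thm:threshold} is deduced in Section~\ref{sec:threshold}. Section~\ref{sec:greedy} treats the greedy algorithm, and Section~\ref{sec:concl} lists some open questions.

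\section{$m(G,r)$ in random graphs}\label{sec:main}

It suffices to prove Theorem~\ref{thm:main} when $\theta\ge L$. Indeed, if $\theta=L$ then $\mu\to\kappa<r$ and $\xi\to0$, so the theorem gives $m(G,r)=r$ w.h.p. By monotonicity this persists for larger $p$, where $\mu<r$. We therefore assume that $\theta\ge L$. Then $\theta\to\infty$, because $n=\theta e^L$. Also $\xi\le\mu/2$ when $d_0$ is large.

\subsection{Upper bound}

The first lemma reduces our task to activating $\theta L^2$ vertices.

\begin{lemma}\label{lem:closed}
W.h.p.\ every closed set $A$ satisfies $|A|<\theta L^2$ or $n-|A|<\theta/d$.
\end{lemma}

\begin{proof}
For $t\ge r$ we have $\Pr[\Bin(t,p)<r]\le\exp(-\Omega(\min\{(pt)^r,pt\}))$. This follows from Chernoff's inequality if $pt\ge2r$, and from $\Pr[\Bin(t,p)=r]=\Omega((pt)^r)$ otherwise.

If $\theta L^2\le t\le n/2$, then $n(pt)^r$ and $npt$ are both at least $tL^2$. So a given $t$-set is closed with probability $e^{-\Omega(tL^2)}$. There are at most $(en/t)^t\le e^{tL}$ such sets, and the sum over $t$ is $o(1)$.

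Now let $u=n-|A|$ satisfy $\theta/d\le u\le n/2$. As $\theta\ge n/d^2$, we have $u\ge\max\{1,n/d^3\}$. The expected number of closed sets with this $u$ is at most $(ed^3)^ue^{-\Omega(du)}=e^{-\Omega(du)}$. The sum over $u$ is $\exp(-\Omega(\max\{d,n/d^2\}))=o(1)$.
\end{proof}

Set
$$a:=\max\{r,\lceil\mu+\xi/2\rceil\},\qquad\text{so that}\qquad \frac{\theta}{4L}\le a\le\frac{4r\theta}L.$$
The proof has three stages. In Stage I we build a random family of graphs, each activated by $a$ seeds. In Stage II we estimate the second moment of a weighted count of their copies in $G$. In Stage III we extend the activation to all of $G$.

We use a small absolute constant $\delta$, and put $\gamma:=\delta/100$. A constant $K=K(r)$ appears in Stage II. The integer $M$ is large in terms of $r,\delta,K$, and $C$ is large in terms of $M$.

\bigskip\noindent{\bf Stage I: templates.}
Let
$$\eps:=L^{-1/3}+\theta^{-1/6},\qquad h:=\left\lceil\sqrt{2(1+\eps)\theta}\,\right\rceil+1,\qquad g:=(1+6r+6rM)a.$$
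For $i\in[h]$ choose $w_i$ uniformly from $\{i,\dots,i+\lfloor\sqrt i\rfloor\}$, independently. We call $(w_i)$ the \emph{profile}. Put
$$w_0:=1,\qquad s_{-1}:=g-1,\qquad s_i:=g+w_1+\dots+w_i\ \ (0\le i\le h),\qquad T:=s_h.$$
Since $g=O(\theta/L)$ and $h^{3/2}=O(\theta^{3/4})$,
\begin{equation}\label{eq:T}
(1+\eps)\theta\le s_{h-1}\le T\le(1+2\eps)\theta .
\end{equation}
In particular $\lambda(T)\le2$ and $T\le2\theta$.

The elements of $[T]$ are called \emph{positions}. The \emph{kernel} $\Gamma:=[g]$ is divided into consecutive intervals $P_0,P_1,P_2$ of lengths $a$, $6ra$ and $6rMa$. For $0\le i\le h$, the $i$-th \emph{layer} is $W_i:=[s_i]\setminus[s_{i-1}]$. We have $w_i\le3w_{i-1}$. Since $g\ge100$, we also have $s_{i-2}\ge t/2$ for all $t\in W_i$, $i\ge1$.

Each position outside $P_0$ receives $r$ earlier positions as \emph{parents}. At most one is its \emph{lead} parent, and the others are its \emph{old} parents.
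\begin{itemize}
\item Let $j\in\{1,2\}$. Each $t\in P_j$ except the first has lead parent $t-1$; the first has no lead parent. Choose a uniformly random map $P_j\to P_{j-1}$ with all fibers of equal size. The image of $t$ is one of its old parents, called \emph{designated}. The remaining old parents of $t$ form a uniformly random subset, of the required size, of the rest of $P_{j-1}$.
\item Let $t\in W_i$ with $i\ge1$. The lead parent of $t$ is uniform in $W_{i-1}$. Its old parents form a uniformly random $(r-1)$-subset of $[s_{i-2}]$.
\end{itemize}
The choices are otherwise independent. A \emph{template} is a profile together with these parent sets. We view it as a graph on $[T]$ by joining each position to its parents. In this graph $P_0$ is contagious.

Until the end of Stage I, fix any profile. Let $\tau(t):=a$ for $t\le g$ and $\tau(t):=t$ for $t>g$.

\begin{lemma}\label{lem:local}
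The lead parents are independent of the old parents, and the following hold.
\begin{enumerate}
\item[(a)] For any set of pairs $(t,u)$, the probability that $u$ is an old parent of $t$ in every pair is at most $\prod_{(t,u)}4r/\tau(t)$.
\item[(b)] Fix a rooted forest with $v$ vertices, and positions for its roots. Consider the ways to place all its vertices at distinct positions so that each non-root has its parent in the forest as lead parent. Their expected number is at most $3^v$.
\item[(c)] Fix $R\subseteq[T]$. The expected number of $v$-sets $J\supseteq R$ in which each element of $J\setminus R$ has a lead parent in $J$ is at most $12^v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A random map onto an $N$-set with fibers of size $b$ takes $j$ prescribed values with probability at most $b^j/(bN)_j\le(e/N)^j$. So in the kernel each designated pair costs a factor at most $e/a$. Given the maps, each other pair costs at most $\frac{r-1}{a-1}\le\frac{2r}a$. Sum over the choice of which pairs are designated, and use $e+2r\le4r$. For $t\in W_i$, each pair costs at most $(r-1)/s_{i-2}\le2r/t$.

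(b) Distinct positions choose their lead parents independently, and each position is the lead parent of at most $3$ positions in expectation. Sum over the positions of the non-roots, starting from the leaves.

(c) There are at most $\binom{2v}v\le4^v$ plane forests with $v$ vertices and $|R|$ ordered roots. Apply (b) to each.
\end{proof}

The \emph{deficiency} of a vertex set $J$ is $\Delta(J):=r|J|-|E(J)|$, where $E(J)$ is the set of edges spanned by $J$. It depends only on the undirected graph induced on $J$. In a template,
$$\Delta(J)=\sum_{t\in J}\big(r-\text{number of parents of $t$ in $J$}\big).$$
All terms are nonnegative, so passing to an initial segment of $J$ cannot increase $\Delta$. If $J\neq\emptyset$, its first element contributes $r$. Let $R(J)$ consist of the elements of $J$ that lie in $\Gamma$ or have a parent outside $J$. Then
\begin{equation}\label{eq:R}
\Delta(J)\ge\Delta(J\cap\Gamma)+|R(J)\setminus\Gamma|.
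\end{equation}

\begin{definition}
A template is \emph{good} if
\begin{enumerate}
\item[(G1)] $|J|\le5|R(J)|$ for every $J\subseteq[T]$ with $|J|\le\delta g$;
\item[(G2)] $\Delta(J)\ge ra$ for every $J\subseteq\Gamma$ with $|J|\ge\gamma g$;
\item[(G3)] $\sum_{J:\,|J|\le g}(g/T)^{|R(J)\setminus\Gamma|}\le e^{5g}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:good}
The random template is good with probability at least $1/2$.
\end{proposition}

\begin{proof}
We show that each property fails with probability at most $1/10$.

\medskip\noindent\emph{(G1).} Let $J$ be a smallest counterexample, and put $v=|J|$ and $R=R(J)$. An initial segment $J_0$ of $J$ has $R(J_0)=R\cap J_0$. So, by minimality, every nonempty final segment $J_1$ of $J$ has $|J_1|>5|J_1\cap R|$. Hence more than $4i$ elements of $J\setminus R$ lie above the $i$-th largest element of $R$. The function $\omega(t):=\max\{t,g\}/v$ is nondecreasing and at least $1/\delta$. Therefore
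\begin{equation}\label{eq:omega}
J\setminus R\subseteq[T]\setminus\Gamma,\qquad |J\setminus R|\ge\frac{4v}5,\qquad\prod_{t\in J\setminus R}\omega(t)\ge\prod_{t\in R}\omega(t)^4.
\end{equation}
For fixed sets $R\subseteq J$ satisfying (\ref{eq:omega}), the probability that all old parents of all elements of $J\setminus R$ lie in $J$ is at most
$$\prod_{t\in J\setminus R}\frac{2v}t=\prod_{t\in J\setminus R}\frac2{\omega(t)}\le2^v\delta^{2v/5}\prod_{t\in R}\omega(t)^{-2}.$$
Here one factor $\prod\omega^{-1/2}$ was bounded using $\omega\ge1/\delta$, and the other using (\ref{eq:omega}). Furthermore,
$$\sum_{R\subseteq[T]}\ \prod_{t\in R}\omega(t)^{-2}\le\exp\Big(\sum_t\omega(t)^{-2}\Big)\le e^{2v^2/g}\le e^v.$$
The lead parents of $J\setminus R$ must lie in $J$ as well. By Lemma~\ref{lem:local}(c), the failure probability is at most $\sum_{v\ge1}(24e\,\delta^{2/5})^v$. This is at most $1/10$ for small $\delta$.

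\medskip\noindent\emph{(G2).} Let $J$ be a counterexample, and put $Q=P_0\setminus J$ and $y=|Q|$. Call a pair $(t,u)$ \emph{cut} if $t\in J$, $u\notin J$ and $u$ is a parent of $t$. Then $\Delta(J)$ equals $r(a-y)$ plus the number of cut pairs. So there are fewer than $ry$ cut pairs, and $y\ge1$.

Considering lead parents shows that $J\setminus P_0$ is a union of at most $ry+1$ intervals, which have at most $3ry$ endpoints. So for given $y$ the number of candidates for $J$ is at most
$$\binom ay\sum_{j\le3ry}\binom{g+1}j\le\Big(\frac gy\Big)^{4ry}.$$
Fix a candidate and let $\rho=|P_1\setminus J|/|P_1|$. Two independent events must occur.

First, the $6ry$ positions with designated parent in $Q$ form a uniformly random subset of $P_1$, and at least $5ry$ of them must lie outside $J$. This has probability at most $2^{6ry}\rho^{5ry}$.

Second, the $\rho|P_2|$ positions with designated parent in $P_1\setminus J$ form a uniformly random subset of $P_2$, and at most $ry$ of them may lie in $J$. For large $M$ we have $|J\cap P_2|\ge\gamma g/2$. So the number lying in $J$ is hypergeometric with mean at least $\rho\gamma g/2$, and this event has probability at most $2^{ry}e^{-\rho\gamma g/4}$.

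Using $\rho^ke^{-B\rho}\le(k/B)^k$ and $y/g\le1/M$, the failure probability is at most
$$\sum_{y=1}^a\Big(\frac gy\Big)^{4ry}2^{7ry}\Big(\frac{20ry}{\gamma g}\Big)^{5ry}\le\sum_{y\ge1}\Big(\frac{2^7(20r/\gamma)^5}{M}\Big)^{ry}\le\frac1{10}.$$

\medskip\noindent\emph{(G3).} By Lemma~\ref{lem:local}(c), the sum has expectation at most
$$\sum_{R\subseteq[T]}(g/T)^{|R\setminus\Gamma|}\sum_{v\le g}12^v\le2^g\,e^g\cdot2\cdot12^g\le e^{5g}/10.$$
Apply Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:kernel}
In a good template, every $J\subseteq[T]$ has the following properties.
\begin{enumerate}
\item[(a)] $|J\cap\Gamma|\ge\frac15\min\{|J|,\lfloor\delta g\rfloor\}-\Delta(J)$.
\item[(b)] If $|J|\le\delta g$, then $|J|\le10(g/a)\Delta(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply (G1) and (\ref{eq:R}) to the first $\min\{|J|,\lfloor\delta g\rfloor\}$ elements of $J$. For (b), the edges to designated parents split $\Gamma$ into $a$ trees of size $g/a$. If such a tree meets $J$, its first element in $J$ contributes at least $1$ to $\Delta(J)$. Thus $|J\cap\Gamma|\le(g/a)\Delta(J)$, and (b) follows from (a).
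\end{proof}

\bigskip\noindent{\bf Stage II: the second moment.}
A \emph{placement} $H$ is a template together with an injection $\phi:[T]\to[n]$. We regard $H$ as a graph on $A:=\phi([T])$, and put $A^-:=\phi([s_{h-1}])$. Let $\nu_0$ be the law of the random template (including its profile) with a uniformly random injection. Let $\nu$ be $\nu_0$ conditioned on the template being good. By Proposition~\ref{prop:good}, $\nu\le2\nu_0$.

Let $\cE_H$ be the event that $G[A]=H$ and that every vertex outside $A$ has fewer than $r$ neighbors in $A^-$. With $\pi:=\Pr[\Bin(s_{h-1},p)\ge r]\le(pT)^r\le2/D$, its probability is
\begin{equation}\label{eq:q}
q_H=p^{r(T-a)}(1-p)^{\binom T2-r(T-a)}(1-\pi)^{n-T}=p^{r(T-a)}(1-\pi)^ne^{O(\theta/D)}.
\end{equation}
Define
$$Z:=\sum_H\frac{\nu(H)}{q_H}\mathbf 1_{\cE_H},\qquad\text{so that }\Ex Z=1.$$
Primed symbols will refer to a second placement $H'$. For a good placement $H$ and $J\subseteq A$, let
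$$\sigma_H(J):=\sum_{H':\,A'\cap A=J}\frac{\nu(H')}{q_{H'}}\Pr[\cE_{H'}\mid\cE_H].$$
Then $\Ex Z^2=\sum_H\nu(H)\sum_{J\subseteq A}\sigma_H(J)$. Only placements with $H'[J]=H[J]$ contribute to $\sigma_H(J)$. For these, each subset of $J$ has the same deficiency in $H$ and in $H'$. We start with a crude bound.

\begin{proposition}\label{prop:crude}
There is $C_0=C_0(r)$, independent of $M$, such that for every $J\subseteq A$ of size $v\ge0$,
$$\sigma_H(J)\le e^{O(\theta/D)}\,C_0^v\,D^{-\Delta(J)}\min\{L^{2rv},e^{2r\theta}\}.$$
\end{proposition}

\begin{proof}
Let $k=|E(J)|$, and let $H'$ contribute to $\sigma_H(J)$. On $\cE_H\cap\cE_{H'}$, a vertex outside $A\cup A'$ has fewer than $r$ neighbors in each of the disjoint sets $A^-$ and $A'^-\setminus J$. The second condition has probability at most $1-\pi'+v\binom{T'}{r-1}p^r\le1-\pi'+2v/n$. Hence
$$\Pr[\cE_H\cap\cE_{H'}]\le p^{r(T-a)+r(T'-a)-k}\big((1-\pi)(1-\pi'+2v/n)\big)^{n-T-T'}.$$
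By (\ref{eq:q}),
\begin{equation}\label{eq:pair}
\Pr[\cE_{H'}\mid\cE_H]/q_{H'}\le p^{-k}e^{4v+O(\theta/D)}.
\end{equation}
This settles the case $v=0$.

For $v\ge1$ we bound the $\nu_0$-probability that $H'$ contains $H[J]$, given the profile of $H'$. There are at most $4^k$ ways to specify, for each edge, which endpoint is the parent in $H'$ and whether it is a lead or an old parent. Fix a feasible specification. Its lead edges form a rooted forest on $J$, with $k_1$ edges, say.

A given assignment of positions to the vertices of $J$ occurs with probability $1/(n)_v\le(2/n)^v$. By Lemma~\ref{lem:local}(a), the old edges are then present with probability at most $(4r/\theta)^{k-k_1}\Pi$, where $\Pi$ is the maximum of $\prod_t\max\{1,\theta/\tau(t)\}^r$ over sets of $v$ positions. As $\theta/a\le4L\le L^2$, we have $\Pi\le L^{2rv}$. As $g\ln L=O(\theta\ln L/L)$, for large $d_0$ we also have
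$$\Pi\le L^{2rg}\prod_{t\le\theta}(\theta/t)^r\le e^{2r\theta}.$$
By Lemma~\ref{lem:local}(b), the probability that the lead edges are present, summed over all assignments, is at most $(2\theta)^{v-k_1}3^v$. Since $k\le rv$ and $\nu\le2\nu_0$, the contributing placements have total $\nu$-measure at most $C_1^v(\theta/n)^v\theta^{-k}\Pi$, with $C_1$ independent of $M$. Multiply by (\ref{eq:pair}), and use $(\theta/n)^v(p\theta)^{-k}\le D^{-rv+k}=D^{-\Delta(J)}$.
\end{proof}

Let $v_0:=\theta/L^7$. For $v_0<v\le T$ we have $\binom Tv\le\min\{L^{8v},e^{2\theta}\}$. So there is $K=K(r)$, independent of $M$, such that for these $v$,
\begin{equation}\label{eq:K}
\binom TvC_0^v\min\{L^{2rv},e^{2r\theta}\}\le\exp\big(K\min\{v\ln L,\theta\}\big).
\end{equation}
Call a $v$-set $J\subseteq A$ \emph{dense} if
$$v>v_0\qquad\text{and}\qquad\Delta(J)\ln D\le2K\min\{v\ln L,\theta\}.$$

\begin{proposition}\label{prop:sparse}
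The sum of $\sigma_H(J)$ over the sets $J$ that are not dense is at most $1+o(1)$ if $\theta<L^7$, and at most $\exp(O(\theta L^{-7}\ln L))$ if $\theta\ge L^7$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:crude}, leaving aside the common factor $e^{O(\theta/D)}$. If $v>v_0$ and $J$ is not dense, then $\Delta(J)\ge2$ gives
$$D^{-\Delta(J)}\le D^{-1}\exp\big(-K\min\{v\ln L,\theta\}\big).$$
By (\ref{eq:K}), these sets contribute at most $T/D\le2\theta/D$ in total.

If $\theta<L^7$, the only other set is $J=\emptyset$, which contributes $1$. In this case $L\to\infty$ and $\theta/D\to0$. If $\theta\ge L^7$, the sets with $v\le v_0$ contribute at most $(eT/v_0)^{v_0}(C_0L^{2r})^{v_0}=e^{O(v_0\ln L)}$, and $\theta/D\le v_0$.
\end{proof}

For dense intersections we count the possible kernels of $H'$. The next lemma bounds the weight that one kernel can carry.

\begin{lemma}\label{lem:mass}
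For every graph $G$ on $[n]$ and every $g$-set $U\subseteq[n]$,
$$\sum_{H:\,\phi(\Gamma)=U}\frac{\nu(H)}{q_H}\mathbf 1_{\cE_H}\le\exp\big(-\Psi(a)+O(\mu+\sqrt\theta)\big).$$
\end{lemma}

\begin{proof}
On $\cE_H$, for $i\in[h]$, the set $\phi(W_i)$ consists exactly of the vertices outside $\phi([s_{i-1}])$ with at least $r$ neighbors in $\phi([s_{i-1}])$. So $G$ and $U$ determine these sets, and with them the profile and $q_H$.

The graph $G[U]$ has at most $2^{rg}$ orientations. The orientation from parents to children determines the sets $\phi(P_j)$ and the order along the paths $\phi(P_1)$ and $\phi(P_2)$. Thus there are at most $2^{rg}a!\prod_iw_i!$ possibilities for $\phi$. Given $G$ and $\phi$, the template is determined. Using Lemma~\ref{lem:local}(a) for the kernel, we find that the sum is at most
$$\frac{2\cdot2^{rg}\,a!}{(n)_T\,q_H}\Big(\frac{4r}a\Big)^{(r-1)(g-a)}\prod_{i=1}^h\frac{w_i!}{\sqrt i\;w_{i-1}^{w_i}}\binom{s_{i-2}}{r-1}^{-w_i}.$$
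The factors $1/\sqrt i$ come from the probability of the profile. We make three estimates.

First, $n\pi\le n\binom Trp^r\le\int_0^T\lambda(t)\,dt=O(\theta)$. So by (\ref{eq:q}),
$$(n)_T\,q_H\ge n^a(np^r)^{T-a}\exp\Big(-\int_0^T\lambda(t)\,dt-O(\theta/D)\Big).$$

Second, $w_i!=O(\sqrt i\,(w_i/e)^{w_i})$ and
$$w_i\ln\frac{w_i}{w_{i-1}}\le w_i-w_{i-1}+\frac{(w_i-w_{i-1})^2}{w_{i-1}}=w_i-w_{i-1}+O(1).$$
Since $h$ and $w_h$ are $O(\sqrt\theta)$, this gives $\prod_iw_i!/(\sqrt i\,w_{i-1}^{w_i})\le\exp(-(T-g)+O(\sqrt\theta))$.

Third, for $a<t\le g$ we have $np^r(a/4r)^{r-1}\ge e^{-O(1)}\lambda(t)$. For $t\in W_i$ with $i\ge1$, we have $t-s_{i-2}=O(i)$ and $s_{i-2}-r=\Omega(i^2)$, so
$$np^r\binom{s_{i-2}}{r-1}\ge\lambda(s_{i-2}-r)\ge e^{-O(1/i)}\lambda(t).$$

As $g$ and $\theta/D$ are $O(\mu)$, the logarithm of the sum is at most $O(\mu+\sqrt\theta)$ plus
$$-a\ln\frac na-\sum_{t=a+1}^T(1+\ln\lambda(t))+\int_0^T\lambda(t)\,dt\ \le\ -a\ln\frac na+\int_a^TI(\lambda(t))\,dt+a.$$
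Finally, $I(x)=O((x-1)^2)$ near $1$. So (\ref{eq:T}) gives $\int_\theta^TI(\lambda(t))\,dt=O(\eps^3\theta)=O(\mu+\sqrt\theta)$.
\end{proof}

\begin{proposition}\label{prop:dense}
The sum of $\sigma_H(J)$ over the dense sets $J$ is at most $e^{-\sqrt\theta}$.
\end{proposition}

\begin{proof}
Identify $A$ with $[T]$ through $\phi$, so that $\Gamma$ and $R(\cdot)$ refer to $H$. Suppose that $H'$ is good, that $\cE_H$ and $\cE_{H'}$ both hold, and that $J=A\cap A'$ is dense. Let $U\subseteq[n]$ be the vertex set of the kernel of $H'$, and put $F:=U\cap A=U\cap J$. We claim that
\begin{equation}\label{eq:F}
x(F):=\Delta(F)-ra\ \ge\ |R(F)\setminus\Gamma|.
\end{equation}

Since $L\le2r\ln D$ and $g\ge M\theta/(4L)$, density and the choice of $M$ give
$$\Delta(J)\le\frac{4rK\theta}L\le\gamma g,\qquad\Delta(J)\le\frac{4rK\ln L}L\,|J|.$$
The ratio $g/a$ is a constant and $L$ is large. So the second inequality and Lemma~\ref{lem:kernel}(b) force $|J|>\delta g$. Lemma~\ref{lem:kernel}(a), applied to $J$ in $H'$, now gives $|F|\ge\lfloor\delta g\rfloor/5-\gamma g\ge\delta g/7$. In $H'$ the set $F$ is an initial segment of $J$, so $\Delta(F)\le\gamma g$. Applying Lemma~\ref{lem:kernel}(a) again, this time to $F$ in $H$, we get
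$$|F\cap\Gamma|\ge\delta g/35-\gamma g\ge\gamma g.$$
Thus $\Delta(F\cap\Gamma)\ge ra$ by (G2), and (\ref{eq:F}) follows from (\ref{eq:R}).

Call a $g$-set $U$ a \emph{candidate} if it spans exactly $r(g-a)$ edges of $G$ and $F=U\cap A$ satisfies (\ref{eq:F}). We bound the expected number of candidates given $\cE_H$. Fix $F$, and put $x=x(F)$ and $u=g-|F|$. The set $F$ spans $r|F|-ra-x$ edges, so $U$ must span $ru+x$ further edges, each meeting $U\setminus A$. In particular $x=0$ if $u=0$.

On the pairs not contained in $A$, the event $\cE_H$ imposes a decreasing condition. By Harris's inequality, the conditional expected number of candidates with this $F$ is at most
$$\binom nu\binom{ug}{ru+x}p^{ru+x}\le\frac{\big(n(egp)^r\big)^u}{u!}(egp)^x\le e^g\Big(\frac gT\Big)^x.$$
Here we used $n(egp)^r=e^r(r-1)!\,g\lambda(g)\le g$ and $epT\le1$. Summing over $F$ by (\ref{eq:F}) and (G3), we expect at most $e^{6g}=e^{O(\mu)}$ candidates.

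By Lemma~\ref{lem:mass}, the sum in the proposition is at most $\exp(-\Psi(a)+O(\mu+\sqrt\theta))$. By (\ref{eq:Psi}), $\Psi(a)\ge\xi L/2-O(\mu)$. Since $\xi L=\Theta(C(\mu+\sqrt\theta))$, the result follows for large $C$.
\end{proof}

\bigskip\noindent{\bf Stage III: activating the whole graph.}
Let $\mathcal S_H$ be the event that $|\langle\phi(P_0)\rangle|\ge\theta L^2$.

\begin{lemma}\label{lem:survive}
$\Pr[\mathcal S_H\mid\cE_H]=1-o(1)$, uniformly in $H$.
\end{lemma}

\begin{proof}
On $\cE_H$ we have $\langle\phi(P_0)\rangle=\langle A\rangle$. Run the exploration process from $A$, using the $s:=s_{h-1}$ vertices of $A^-$ first. Given $\cE_H$, the variables $Y_z$ with $z\notin A$ are independent and conditioned on $Y_z>s$. For $s<j\le\theta L^2$, (\ref{eq:Y}) and (\ref{eq:T}) give
$$(n-T)\Pr[Y_z=j\mid Y_z>s]\ge(1-T/n)(1-pj)\lambda(j-r)\ge1+\eps/2.$$
So for $T\le t\le\theta L^2$, the number of $z$ with $Y_z\le t$ is binomial with mean at least $(1+\eps/2)(t-s)$. The process stops at $t$ only if this number is at most $t-s$, which has probability $\exp(-\Omega(\eps^2(t-s)))$. Now $T-s\ge\sqrt\theta$ and $\eps\ge\theta^{-1/6}$. The sum over $t$ is therefore $O(\theta^{1/3})\exp(-\Omega(\theta^{1/6}))=o(1)$.
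\end{proof}

Let $f(G)$ be the least size of a set $S$ with $|\langle S\rangle|\ge\theta L^2$. By Lemma~\ref{lem:closed}, w.h.p.\ fewer than $\theta/d$ vertices lie outside $\langle S\rangle$ for every such $S$. Adding them as seeds shows that w.h.p.
\begin{equation}\label{eq:mf}
m(G,r)<f(G)+\theta/d.
\end{equation}
Define $Z^*\le Z$ by replacing $\mathbf 1_{\cE_H}$ with $\mathbf 1_{\cE_H\cap\mathcal S_H}$ in the definition of $Z$. By Lemma~\ref{lem:survive}, $\Ex Z^*=1-o(1)$. The Cauchy--Schwarz inequality gives
$$\Pr[f(G)\le a]\ge\Pr[Z^*>0]\ge\frac{1-o(1)}{\Ex Z^2}.$$

Suppose that $\theta<L^7$. Propositions~\ref{prop:sparse} and~\ref{prop:dense} give $\Ex Z^2\le1+o(1)$, so $f(G)\le a$ w.h.p. Here $\theta/d<1$, and (\ref{eq:mf}) yields $m(G,r)\le a$.

Suppose that $\theta\ge L^7$. The same propositions give $\Pr[f(G)\le a]\ge\exp(-O(\theta L^{-7}\ln L))$. Deleting an edge increases $f$ by at most $1$, since the endpoint that was activated later can be made a seed. The event $f\le a$ is certified by at most $2r\theta L^2$ edges. Lemma~\ref{lem:Tal} with $s=\theta/L^2$ gives
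$$\Pr\Big[f(G)\ge a+\frac\theta{L^2}\Big]\le\exp\Big(-\frac\theta{8rL^6}+O\Big(\frac{\theta\ln L}{L^7}\Big)\Big)\le\exp\Big(-\frac{\theta^{1/7}}{16r}\Big)=o(1).$$
By (\ref{eq:mf}), w.h.p.\ $m(G,r)\le a+2\theta/L^2\le\mu+\xi$ when $C$ is large. This proves the upper bound in Theorem~\ref{thm:main}.

\subsection{Lower bound}

The next lemma is a non-asymptotic version of the large deviation bound in \cite{AK21}.

\begin{lemma}\label{lem:LD}
A fixed set of $a$ vertices, $1\le a\le\theta$, is contagious with probability at most $\exp\big(a-\int_a^\theta I(\lambda(t))\,dt\big)$.
\end{lemma}

\begin{proof}
Let $\beta(t):=-\ln\lambda(\max\{t,a\})$ for $t\le\theta$, and $\beta(t):=0$ for $t>\theta$. This function is nonnegative and nonincreasing. If the set is contagious, then for each integer $t\in[a,\theta]$ at least $t-a+1$ of the $Y_z$ are at most $t$. Hence $\sum_z\beta(Y_z)\ge\sum_{a\le t\le\theta}\beta(t)$. On the other hand, by independence and (\ref{eq:Y}),
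$$\Ex\exp\Big(\sum_z\beta(Y_z)\Big)\le\exp\Big(\sum_{t\le\theta}\lambda(t)\big(e^{\beta(t)}-1\big)\Big)\le\exp\Big(a+\sum_{a\le t\le\theta}(1-\lambda(t))\Big).$$
By Markov's inequality, the probability is at most $\exp(a-\sum_{a\le t\le\theta}I(\lambda(t)))$. Since $I(\lambda(t))$ is nonnegative and decreasing on $(0,\theta]$, the sum is at least the integral.
\end{proof}

Now let $a:=\lceil\mu-\xi\rceil-1$. If $a<r$ there is nothing to prove, since $m(G,r)\ge r$. Otherwise $a=\Theta(\mu)$. By Lemma~\ref{lem:LD} and (\ref{eq:Psi}), the expected number of contagious $a$-sets is at most
$$\exp(\Psi(a)+2a)\le\exp(-\xi L+O(\mu))\le e^{-\sqrt\theta}=o(1)$$
for large $C$. Supersets of contagious sets are contagious, so $m(G,r)>a$ w.h.p. The proof of Theorem~\ref{thm:main} is complete.

\section{The asymptotic threshold for $m(G,r)\le k$}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
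By monotonicity we may take $p=(1+x)p_k$ with $x=\pm C'/\sqrt{\ln n}$. Then $\kappa\theta=(1+x)^{-r/(r-1)}k\ln n$ and $L=\ln n-O(\ln\ln n)$. Therefore
$$\mu=k-\frac{rk}{r-1}\,x+O\Big(\frac{\ln\ln n}{\ln n}\Big).$$
For large $n$ we have $\xi\le C''/\sqrt{\ln n}$, where $C''$ depends only on $k$ and $r$. Take $C'=C''$. Then $\mu+\xi\le k$ if $x>0$, and $\mu-\xi>k$ if $x<0$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{The greedy algorithm}\label{sec:greedy}

Here we prove Theorem~\ref{thm:greedy}, so $L\to\infty$ and $\mu\gg\ln L$. Fix a small $\eta>0$, on which implicit constants may now depend. For $t>0$ let
$$x(t):=\min\{1,(1-\eta)\lambda(t)\},\qquad \ell(t):=\min\Big\{L^5,\frac{(1-\eta)\ln D}{I(x(t))}\Big\},$$
with $\ell(t)=L^5$ when $x(t)=1$. The function $\ell$ is nondecreasing.

\begin{lemma}\label{lem:step}
W.h.p.\ for every set $A$ of size $t\in[\eta\mu,\theta L^2]$ there is a vertex $z$ with $|\langle A\cup\{z\}\rangle|\ge t+r\ell(t)$.
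\end{lemma}

\begin{proof}
Let $k:=\lceil\theta D^{\eta/2}\rceil$. There are at most $e^{\theta L^3}=e^{o(k)}$ sets $A$, so it suffices to show that a fixed $A$ fails with probability $e^{-\Omega(k)}$. Put $x=x(t)$, $\ell=\lceil\ell(t)\rceil$ and $N=\lfloor x/p\rfloor$. Then $x\ge L^{-O(1)}$ and $N\ge\theta DL^{-O(1)}$. We expose edges in three rounds.

First expose the edges meeting $A$. The number of vertices outside $A$ with at least $r-1$ neighbors in $A$ is binomial. Since $t\to\infty$ and $pt\to0$, its mean is $(1+o(1))\lambda(t)/p\ge(1+\eta-o(1))N$. Except with probability $e^{-\Omega(N)}$, we can choose a set $B$ of $\lceil(1+\eta/2)N\rceil$ such vertices.

Next perform $\lfloor\eta N/(2\ell)\rfloor$ trials inside $B$. In a trial, take $N$ vertices of $B$ that have not been discarded, and explore the component of one of them in the graph they induce, querying one pair at a time. Stop when $\ell$ vertices have been reached (a success) or the component is exhausted. Discard the vertices reached. Every queried pair contains a discarded vertex, so the trials are independent. The success probability is at least the probability that a given vertex of $G(N,p)$ lies in a tree component of order $\ell$. By Cayley's and Stirling's formulas, this is at least
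$$\binom{N-1}{\ell-1}\ell^{\ell-2}p^{\ell-1}(1-p)^{\ell N}\ge\tfrac13\,\ell^{-3/2}e^{-\ell I(x)}\ge D^{-(1-\eta)}L^{-O(1)}.$$
So we expect at least $\theta D^\eta L^{-O(1)}$ successes. Except with probability $e^{-\Omega(k)}$, we obtain $rk$ disjoint connected $\ell$-subsets of $B$. Divide them into $r$ groups of $k$ sets.

Finally expose the edges between $B$ and the vertices outside $A\cup B$, of which there are at least $n/2$. Each of these vertices, independently, has a neighbor in every group with probability at least $(kp/2)^r$. Since $n(kp)^r\ge\theta D^{r\eta/2}$, such a vertex $z$ exists except with probability $e^{-\Omega(k)}$. Every vertex of $B$ has $r-1$ neighbors in $A$. So $A\cup\{z\}$ activates a vertex in each of $r$ disjoint connected $\ell$-sets, and then all of these sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Assume the conclusions of Lemmas~\ref{lem:closed} and~\ref{lem:step}. Classify the steps of the algorithm by the value of $t=|\langle S\rangle|$ at their start. Every step increases $t$. So at most $\eta\mu+1$ steps have $t<\eta\mu$, and at most $\theta/d=o(\mu)$ steps have $t\ge\theta L^2$.

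Cover the remaining values by the $O(\ln L)=o(\mu)$ intervals $[s,(1+\eta)s)$ with $s=(1+\eta)^j\eta\mu\le\theta L^2$, $j\ge0$. By Lemma~\ref{lem:step} applied to $A=\langle S\rangle$, the number of steps starting in such an interval is at most
$$1+\frac{\eta s}{r\ell(s)}\le1+(1+\eta)\int_{s/(1+\eta)}^s\frac{dt}{r\ell(t)}.$$
These ranges of integration do not overlap, and
$$\int_0^{\theta L^2}\frac{dt}{r\ell(t)}\le\frac\theta{L^3}+\frac{\int_0^\infty I(x(t))\,dt}{(1-\eta)r\ln D}
=\frac\theta{L^3}+\frac{(1-\eta)^{-\frac r{r-1}}\kappa\theta}{r\ln D}\le\frac{(1+o(1))\mu}{(1-\eta)^2}.$$
The algorithm therefore makes at most $\big(\eta+\frac{1+\eta}{(1-\eta)^2}+o(1)\big)\mu$ steps. Since $\eta$ is arbitrary and $m(G,r)=(1+o(1))\mu$ w.h.p.\ by Theorem~\ref{thm:main}, the theorem follows.
\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} does not identify the $O(1)$ term that follows $\ln d+(r-1)\ln\ln d$. Building the kernel and counting dense intersections each lose a factor $e^{O(a)}$, which is exactly the scale of this term. We do not know whether the first moment predicts it correctly. The theorem also says nothing about small constant $d$, and we have no reason to think that the window in Theorem~\ref{thm:threshold} is the narrowest possible.

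The term $(r-1)\ln\ln d$ in our upper bound comes from choosing all the seeds jointly. The greedy algorithm chooses them one at a time, and we showed only that it attains the leading term. Can a polynomial time algorithm attain the second term as well?

Finally, it is natural to ask whether the same formula holds for random $d$-regular graphs when $d$ is a large constant.

\end{document}
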